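\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\Vb}{V_{\rm b}}
\newcommand{\op}{{\rm op}}

\begin{document}
\title{Sharp Rates of Convergence towards Mean Field Dynamics\\
for Rough Data and Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large $N$, the marginal densities of $N$ bosons with a mean field
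interaction follow the Hartree equation. We prove that the trace norm error
in the $k$-particle marginal is $O(k/N)$ for all factorized $L^2$ data and all
potentials in the scaling critical class $L^{3/2}+L^\infty$. For potentials
that are small in weak $L^{3/2}$ the bound is uniform in time. For $H^2$ data
we treat every integrable repulsive singularity. In particular, the sharp rate
for $|x|^{-s}$ is $N^{-1}$ if $s<5/2$, $N^{-1}\log N$ if $s=5/2$, and
$N^{-(3-s)/(s-2)}$ if $5/2<s<3$.
\end{abstract}

\section{Introduction}

We study $N$ bosons in three dimensions with the Hamiltonian
\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}^N V(x_i-x_j),
\end{equation}
acting on the space $L^2_s(\bR^{3N})$ of permutation symmetric wave functions.
All potentials in this paper are real and even, and $H_N$ is defined as a sum of
quadratic forms. For a normalized $\psi_N\in L^2_s(\bR^{3N})$ we write
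$\psi_{N,t}=e^{-itH_N}\psi_N$. The basic example is $\psi_N=\ph^{\otimes N}$
with $\|\ph\|=1$. Each particle then feels the average of many weak forces, and
the system is expected to remain condensed in the solution of the Hartree
equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=-\Delta\ph_t+(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
\end{equation}
The comparison is made through the marginal densities
$\gamma^{(k)}_{N,t}=\tr_{k+1,\dots,N}|\psi_{N,t}\ra\la\psi_{N,t}|$. The quantity
to be estimated is
\[
d^{(k)}_N(t)=\tr\,\Big|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big| .
\]

\medskip

Spohn \cite{Sp} proved that $d^{(k)}_N(t)\to0$ for bounded $V$, and Erd\H os and
Yau \cite{EY} treated the Coulomb potential. Using coherent states, Rodnianski
and Schlein \cite{RS} obtained
\begin{equation}\label{eq:RS}
d^{(1)}_N(t)\le Ce^{K|t|}N^{-1/2}\qquad\text{if}\quad
V^2\le D(1-\Delta),\quad \ph\in H^1(\bR^3).
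\end{equation}
The optimal order $1/N$ was reached by Erd\H os and Schlein \cite{ES} for regular
potentials, and by Chen, Lee and Schlein \cite{CLS} under the hypotheses of
\eqref{eq:RS}; see also \cite{MPP}. Chen, Lee and Lee \cite{CLL} then proved the
bound $Ce^{K|t|^{3/2}}/N$ for $V\in L^2+L^\infty$ and $\ph\in H^1$. For bounded
potentials, Paul, Pulvirenti and Simonella \cite{PPS} showed that
$d^{(k)}_N=O(k^2/N)$. Bounds that are uniform in time are known for regular,
dispersing Hartree solutions \cite{KP,Lee,DL}.

\medskip

These proofs of the rate $1/N$ need $V$ to be locally square integrable, which
for $|x|^{-s}$ means $s<3/2$. They also need data of finite kinetic energy.
Outside this range less is known. Fr\"ohlich, Knowles and Schwarz \cite{FKS}
treated the Coulomb potential with $L^2$ data, with a much weaker rate. Knowles
and Pickl \cite{KP} allowed $V\in L^r+L^\infty$ with $6/5<r<2$ and more regular
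data. Their rate is slower than $N^{-1/2}$ and degenerates as $r\downarrow6/5$.

Our first theorem gives the rate $1/N$ up to the scaling critical singularity,
with no regularity assumption on the data and with universal constants.

\begin{theorem}\label{thm:rough}
There are universal constants $\eta,C>0$ with the following property. Suppose
that
\begin{equation}\label{eq:ass1}
V=\Vs+\Vb,\qquad \|\Vs\|_{L^{3/2,\infty}(\bR^3)}\le\eta,\qquad
\Vb\in L^\infty(\bR^3).
\end{equation}
Then, for all normalized $\ph\in L^2(\bR^3)$ and $\psi_N\in L^2_s(\bR^{3N})$, all
$1\le k\le N$ and all $t\in\bR$,
\begin{equation}\label{eq:main1}
d^{(k)}_N(t)\le C\,k\,e^{C\|\Vb\|_\infty|t|}\Big(d^{(1)}_N(0)+\frac1N\Big).
\end{equation}
\end{theorem}

\begin{remark}
Every $V\in L^{3/2}+L^\infty$ satisfies \eqref{eq:ass1}. So does
$\kappa|x|^{-s}$ for $0<s<2$ and $\kappa\in\bR$. For factorized data
$d^{(1)}_N(0)=0$, and for the Coulomb potential $\kappa/|x|$ the bound reads
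$Ck\,e^{C\kappa^2|t|}/N$. If $\Vb=0$, for instance if $V=\kappa|x|^{-2}$ with
$|\kappa|$ small, the bound is uniform in time. The smallness in \eqref{eq:ass1}
cannot be omitted, since $H_N$ is unbounded below for $V=-\kappa|x|^{-2}$ with
$\kappa$ large.
\end{remark}

For stronger singularities the rate depends on the two-body scattering problem.
For $0\le W\in L^1(\bR^3)$ we define
\begin{equation}\label{eq:delta}
\delta_N=\sup_{u\in H^1(\bR^3;\bR)}
\Big\{\int W(2u-u^2)-2N\|u\|_{H^1}^2\Big\},
\qquad \|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2 .
\end{equation}
Up to the infrared regularization by $\|u\|^2$, this is the difference between
$\int W$ and $8\pi N$ times the scattering length of $W/N$.

\begin{theorem}\label{thm:sing}
Suppose that $V=W+R$, where $0\le W\in L^1(\bR^3)$ and $|R|\le D-\Delta$ as
quadratic forms. Let $\ph\in H^2(\bR^3)$ be normalized, let
$\psi_N=\ph^{\otimes N}$, and let $T>0$.
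\begin{itemize}
\item[i)] There is a constant $C$, depending only on $T$, $D$, $\|W\|_1$ and
$\|\ph\|_{H^2}$, such that for $1\le k\le N$
\begin{equation}\label{eq:main2}
\sup_{|t|\le T}d^{(k)}_N(t)\le C\,k\Big(\frac1N+\delta_N\Big).
\end{equation}
\item[ii)] Suppose that $W\notin H^{-1}(\bR^3)$. Suppose also that $W$ is bounded
outside every neighborhood of the origin, or that $W$ has compact support and
$\ph\neq0$ almost everywhere. Then
\[
\liminf_{N\to\infty}\ \delta_N^{-1}\sup_{0\le t\le T}d^{(1)}_N(t)>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{lm:delta}, $\delta_N\to0$ and
$N\delta_N\uparrow\frac12\|W\|_{H^{-1}}^2$. The rate is therefore $1/N$ whenever
$W\in H^{-1}$, and in particular for $W\in L^{6/5}$. For compactly supported $W$,
the rate $1/N$ holds for all $H^2$ data if and only if $W\in H^{-1}$. For
$V=|x|^{-s}$ and every $\ph\in H^2$, the theorem and Lemma \ref{lm:delta} give
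\[
\sup_{0\le t\le T}d^{(1)}_N(t)\quad
\begin{cases}
\ \le C N^{-1}, & 0<s<5/2,\\
\ \asymp N^{-1}\log N, & s=5/2,\\
\ \asymp N^{-(3-s)/(s-2)}, & 5/2<s<3 .
\end{cases}
\]
This covers all powers for which $\ph^{\otimes N}$ has finite energy. The order
$1/N$ is known to be optimal already for regular potentials; see \cite{CLS,CLL}.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm:sing} holds for $H^1$ data, and we have
not optimized the dependence of its constant on $T$. The condition on $V$ in
\eqref{eq:RS} is contained in Theorem \ref{thm:sing}, with $W=0$. It also allows
potentials outside \eqref{eq:ass1}, such as periodic arrays of Coulomb
singularities. For those potentials and $H^1$ data we do not improve on
\cite{CLS}.
\end{remark}

We work at fixed particle number, with the projections and the counting
functional of Pickl \cite{P,KP}. That functional alone controls the trace norm
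only through its square root. We follow it together with the off-diagonal parts
of $\gamma^{(1)}_{N,t}$ and $\gamma^{(2)}_{N,t}$. The resulting system is closed
except for one quantity, the potential energy of two excited particles. For
Theorem \ref{thm:rough} we control this quantity by a Kato smoothing estimate for
the interacting dynamics which is uniform in $N$ (Proposition \ref{prop:smooth}).
Smoothing for the free dynamics was used in the mean field problem in \cite{FKS}.
For Theorem \ref{thm:sing} we use energy conservation, as in \cite{KP,MPP}, and
the two-body scattering solution, whose role is familiar from the
Gross--Pitaevskii limit \cite{ESY}.

\medskip

Section \ref{sec:rep} introduces the fluctuation variables and derives their
equations. Theorem \ref{thm:rough} is proved in Section \ref{sec:rough} and
Theorem \ref{thm:sing} in Section \ref{sec:sing}.

\section{Representation of the fluctuations}\label{sec:rep}

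By complex conjugation it suffices to consider $t\ge0$, and we may assume
$N\ge4$. We write $\|\cdot\|$ for $L^2$ norms and operator norms. Numerical
subscripts on an operator indicate the variables on which it acts, and
$V_{ij}=V(x_i-x_j)$. In the setting of Theorem \ref{thm:rough} we put
$v=(|\Vs|+|\Vb|)^{1/2}$, and in that of Theorem \ref{thm:sing} we put
$v=(W+|R|)^{1/2}$. For $f\in L^2(\bR^{3n})$ let
\[
\|f\|_v=\sup_{x\in\bR^3}\|v(x_1-x)f\|,\qquad\text{and let}\qquad
m=m(t)=\|\ph_t\|_v .
\]
If $|\wt V|\le v^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tri}
\|\wt V*(f_1f_2)\|_\infty\le\|f_1\|_v\|f_2\|_v,\qquad
\|(\wt V*(f_1f_2))f_3\|\le\|f_1\|\,\|f_2\|_v\|f_3\|_v .
\end{equation}
Hence, if $\wt\ph_t$ solves the Hartree equation with potential $\wt V$,
\begin{equation}\label{eq:stab}
\frac{\rd}{\rd t}\|\ph_t-\wt\ph_t\|\le
C\big(m^2+\|\wt\ph_t\|_v^2\big)\|\ph_t-\wt\ph_t\|
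+\big\|((V-\wt V)*|\ph_t|^2)\ph_t\big\| .
\end{equation}
We set $U=V*|\ph_t|^2$ and $h=-\Delta+U$. The following facts are standard.

\begin{lemma}\label{lm:hartree}
\begin{itemize}
\item[i)] Under \eqref{eq:ass1} with $\eta$ small, \eqref{eq:hartree} has a unique
global solution in $C(\bR;L^2)$ with $m\in L^2_{\rm loc}$. If
$|I|\,\|\Vb\|_\infty\le\eta$, then $\int_I m^2\le C\eta$.
\item[ii)] In the setting of Theorem \ref{thm:sing}, the solution is global in
$H^2$. On $[0,T]$ we have $\|\ph_t\|_{H^2}+m\le C$, and solutions of
$i\partial_tf=hf$ satisfy $\|f_t\|_{H^2}\le C\|f_0\|_{H^2}$.
\end{itemize}
The bounds persist, with the same $v$, if the two summands of $V$ are multiplied
by even functions with values in $[0,1]$.
\end{lemma}

\begin{proof}
i) Use the norm $\sup_I\|u\|+\eta^{-1/2}(\int_I\|u\|_v^2)^{1/2}$. By
\eqref{eq:tri}, the nonlinearity is a trilinear map into $L^1(I;L^2)$ with norm at
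most $\eta$. The free estimate of Lemma \ref{lm:free} below then gives a
contraction. Mass conservation allows iteration, and \eqref{eq:stab} gives
uniqueness.

ii) The map $(f_1,f_2,f_3)\mapsto(V*(f_1f_2))f_3$ is bounded on $H^2$. For $W$ this
holds because $H^2$ is an algebra. For $R$ it follows from \eqref{eq:tri} with
$v=|R|^{1/2}$, since then $\|f\|_v\le C\|f\|_{H^1}$. This gives local existence.
Energy conservation bounds $\|\ph_t\|_{H^1}$. Consequently $(W*|\ph_t|^2)\ph_t$ is
bounded in $W^{1,6/5}\cap L^2$, and $(R*|\ph_t|^2)\ph_t$ is bounded in $H^1$. The
endpoint Strichartz estimate \cite{KT} bounds $\ph$ in
$L^2_tW^{1,6}\subset L^2_tL^\infty$, so that $\int_0^Tm^2\le C$. Applying
\eqref{eq:stab} to time translates bounds $\|\partial_t\ph_t\|$, and hence
$\|\Delta\ph_t\|$. The bound on $f_t$ follows from Gronwall's lemma.
\end{proof}

We make two reductions. First, put $\lambda=1/(N-1)$ and write
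$V/N=\lambda\wt V$ with $\wt V=(1-1/N)V$. By \eqref{eq:stab}, the corresponding
Hartree solutions differ by at most $Ce^{C\|\Vb\|_\infty t}/N$ in the first
setting and by $C/N$ in the second. This changes $d^{(k)}_N$ by at most $2k$ times
as much. We may therefore rename $\wt V$ as $V$ and take the coupling constant in
\eqref{eq:ham} to be $\lambda$.

Second, we may assume that $v$ is bounded, provided that our constants depend
only on the stated quantities. Indeed, truncate the summands of $V$ at large
heights and remove the truncations at fixed $N$. The Hartree solutions converge
by \eqref{eq:stab} and dominated convergence. The Hamiltonians converge in the
strong resolvent sense. For $W$, whose truncation we remove first, this is the
monotone convergence theorem for forms \cite{Si}. For $R$ it follows from the
resolvent identity, because the truncation error tends to zero strongly as a map
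$H^1\to H^{-1}$. The same applies to $\Vs$, since $|\Vs|\le C\eta(-\Delta)$.

\medskip

From now on we drop the indices $N,t$, and write $\la M\ra=\la\psi,M\psi\ra$. Let
$p=|\ph\ra\la\ph|$ and $q=1-p$. The fluctuation variables are
\[
E=\|q_1\psi\|^2,\qquad b=q\gamma^{(1)}\ph\in L^2(\bR^3),\qquad
\alpha=q_1q_2\gamma^{(2)}\ph^{\otimes2}\in L^2_s(\bR^6),
\]
and we abbreviate
\[
X=E+\|b\|,\qquad Y=\|v_{12}q_1q_2\psi\|+mE^{1/2}.
\]
The operator $\Gamma=q\gamma^{(1)}q$ has trace $E$. We denote its density by
$\rho$. Let $\chi_j\in L^2_s(\bR^{3(N-j)})$ be the partial scalar product of
$\ph^{\otimes j}$ with $\psi$. Then
$\la G,\alpha\ra=\la G\otimes\chi_2,q_1q_2\psi\ra$, and in particular
$\|v_{12}\alpha\|\le Y$.

The next lemma is a version, at fixed particle number, of the usual bound on
creation operators.

\begin{lemma}\label{lm:orth}
Let $2\le j\le N$ and $n=N-j+1$. Let $G\in L^2(\bR^{3j})$, and let
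$u\in L^2(\bR^{3N})$ be symmetric in $x_j,\dots,x_N$. Then
\begin{equation}\label{eq:orth}
|\la G\otimes\chi_j,q_ju\ra|\le\|u\|\big(n^{-1}\|G\|^2+E\|G\|_\op^2\big)^{1/2}.
\end{equation}
Here $\|G\|_\op\le\|G\|$ is the norm of the integral operator
$L^2(\bR^3,\rd x_j)\to L^2(\bR^{3(j-1)})$ with kernel $G$. In particular
$\|\alpha\|\le E^{1/2}(E+\lambda)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $z=(x_1,\dots,x_{j-1})$, and put $g=G(z,\cdot)$ and $L=|qg\ra\la\ph|$. For this
$z$, the vector $q_j(G\otimes\chi_j)$ equals $L_j\chi_{j-1}$. By the symmetry of
$u$ we may replace it by $n^{-1}\sum_{i\ge j}L_i\chi_{j-1}$. For $i\ne l$,
\[
|\la L_i\chi_{j-1},L_l\chi_{j-1}\ra|=|\la L_l^*\chi_{j-1},L_i^*\chi_{j-1}\ra|
\le\la g,\Gamma g\ra .
\]
The average therefore has squared norm at most $n^{-1}\|g\|^2+\la g,\Gamma g\ra$.
Diagonalizing $\Gamma$ shows that $\int\rd z\,\la g,\Gamma g\ra\le E\|G\|_\op^2$.
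The Cauchy--Schwarz inequality in $z$ gives \eqref{eq:orth}. For the last claim
take $j=2$ and $u=q_1\psi$.
\end{proof}

\begin{lemma}\label{lm:k}
We have $X\le2d^{(1)}_N$, and $d^{(k)}_N\le Ck(X+\lambda)$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
Both $E$ and $\|b\|$ are at most $\|\gamma^{(1)}-p\|$. For the second claim we may
assume $k\le N/2$. Let $Q=1-p^{\otimes k}$. Since $\la Q\ra\le kE$,
\[
d^{(k)}_N\le2kE+2\|Q\gamma^{(k)}\ph^{\otimes k}\| .
\]
Write $Q$ as the sum of the mutually orthogonal projections
\[
\Pi_j=q_j\prod_{l\le k,\ l\ne j}p_l\quad(j\le k),\qquad
\Pi_{ij}=q_iq_j\prod_{l<j,\ l\ne i}p_l\quad(i<j\le k).
\]
For a unit vector $f\perp\ph$ and $J=|\ph\ra\la f|$ we have
$\la J_1\ra=\la f,b\ra$ and $|\la(1-p_2\cdots p_k)J_1\ra|\le k^{1/2}E$. Hence
$\|\Pi_j\gamma^{(k)}\ph^{\otimes k}\|\le\|b\|+k^{1/2}E$. By symmetry and Lemma
\ref{lm:orth},
$\|\Pi_{ij}\gamma^{(k)}\ph^{\otimes k}\|
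\le\|q_1q_k\gamma^{(k)}\ph^{\otimes k}\|\le E+2\lambda$.
Summing the squares proves the claim.
\end{proof}

To derive the equations of motion, put $\mu=\la\ph,U\ph\ra$ and
\[
Z_{ij}=V_{ij}-U_i-U_j+\mu,\qquad \omega_{ij}=(v_{ij}^2+3m^2)^{1/2}.
\]
Then
\begin{equation}\label{eq:HZ}
H_N=\sum_jh_j+\lambda\sum_{i<j}Z_{ij}-\frac{N\mu}2,\qquad
p_1Z_{12}p_1=p_2Z_{12}p_2=0 .
\end{equation}
Since $|U|,|\mu|\le m^2$ and $\|v_{12}p_1\|\le m$, we have
\begin{equation}\label{eq:om}
|Z_{12}-V_{12}|\le3m^2,\qquad|Z_{12}|\le\omega_{12}^2,\qquad
\|\omega_{12}p_1\|\le2m .
\end{equation}
Inserting $1=p+q$ in the two variables of $\omega$, we obtain
\begin{equation}\label{eq:Y}
\|\omega_{12}(1-p_1p_2)\psi\|+\|\omega_{12}q_1\psi\|+\|\omega_{13}q_2\psi\|\le CY .
\end{equation}
Finally we define
\[
\nu(f)=\Big(\int\rd x\,\rd y\;v^2(x-y)|f(x)|^2\rho(y)\Big)^{1/2}
\le\|f\|_vE^{1/2}.
\]

\begin{lemma}\label{lm:eq}
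We have
\begin{equation}\label{eq:E}
|\partial_tE|\le2|\la\ph^{\otimes2},V_{12}\alpha\ra|+CmYE^{1/2}.
\end{equation}
Moreover $i\partial_tb=hb+F$ and $i\partial_t\alpha=(h_1+h_2)\alpha+S$ in the
Duhamel sense, where, for $f\in L^2(\bR^3)$ and $g\in L^2_s(\bR^6)$,
\begin{align}
|\la f,F\ra-\la qf\otimes\ph,V_{12}\alpha\ra|
&\le Cm\|f\|\big(m(X+\lambda)+YE^{1/2}\big)+CY\nu(f),\label{eq:b}\\
|\la g,S\ra-\lambda\la g,V_{12}(\ph^{\otimes2}+\alpha)\ra|
&\le C\big(\|g\|_v+m\|g\|\big)\big(Y+m\lambda^{1/2}\big)(E+\lambda)^{1/2}
\nonumber\\
&\quad+C\lambda mE^{1/2}\|v_{12}g\| .\label{eq:alpha}
\end{align}
The constant $C$ is universal.
\end{lemma}

\begin{proof}
If a bounded observable $M$ evolves by $i\partial_tM=[\sum_jh_j,M]$, then
\eqref{eq:HZ} gives $i\partial_t\la M\ra=\lambda\sum_{i<j}\la[M,Z_{ij}]\ra$. As $V$
is bounded, this can be checked in the interaction picture without any regularity
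assumption. Below we repeatedly use \eqref{eq:om}, \eqref{eq:Y} and
$|\la u,Z_{ij}u'\ra|\le\|\omega_{ij}u\|\,\|\omega_{ij}u'\|$.

\medskip
\noindent{\it Step 1. The equation for $E$.}
With $M=q_1$ we get $\partial_tE=2\,{\rm Im}\la q_1Z_{12}p_1\ra$. By \eqref{eq:HZ},
\[
\la q_1Z_{12}p_1\ra=\la\alpha,V_{12}\ph^{\otimes2}\ra
+\la q_1\psi,Z_{12}p_1q_2\psi\ra .
\]
The last term is at most $CYmE^{1/2}$ in absolute value.

\medskip
\noindent{\it Step 2. The equation for $b$.}
With $J=|\ph\ra\la qf|$ we have $\la J_1\ra=\la f,b\ra$, and so
$\la f,F\ra=\la[J_1,Z_{12}]\ra$. Since $J=pJq$,
\[
|\la Z_{12}J_1\ra|=|\la q_1\psi,Z_{12}p_1J_1\psi\ra|\le CYm\|f\|E^{1/2}.
\]
For the other half of the commutator we write
\begin{align*}
\la J_1Z_{12}\ra={}&\la J_1^*q_2\psi,Z_{12}(1-p_1p_2)\psi\ra
+\la J_1q_2Z_{12}p_1p_2\ra\\
&+\la J_1p_2Z_{12}p_1q_2\ra+\la qf\otimes\ph,Z_{12}\alpha\ra .
\end{align*}
The first term is bounded by
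$CY\|\omega_{12}J_1^*q_2\psi\|\le CY(\nu(f)+m\|f\|E^{1/2})$. The operators in the
second and third terms have the form $p\otimes|u\ra\la\ph|$ and
$p\otimes|\ph\ra\la u|$, respectively, with $u\perp\ph$. In both cases, for any
$u'\perp\ph$,
\[
|\la u',u\ra|\le\|\omega_{12}(qf\otimes\ph)\|\,\|\omega_{12}(\ph\otimes u')\|
\le4m^2\|f\|\,\|u'\| .
\]
Writing $p_1=1-q_1$, we see that these two terms are bounded by
$\|u\|(\|b\|+E)\le4m^2\|f\|X$. In the fourth term, replacing $Z_{12}$ by $V_{12}$
costs $3m^2\|f\|\,\|\alpha\|\le3m^2\|f\|(E+\lambda)$. This proves \eqref{eq:b}.

\medskip
\noindent{\it Step 3. The equation for $\alpha$.}
Let $\wt g=q_1q_2g$, and let $M=|\ph^{\otimes2}\ra\la\wt g|$ act on $x_1,x_2$. Then
$\la M\ra=\la g,\alpha\ra$ and
\[
\la g,S\ra=\lambda\la[M,Z_{12}]\ra+2\lambda(N-2)\la[M,Z_{13}]\ra .
\]
As in Step 2, $|\la Z_{1j}M\ra|\le CYm\|g\|E^{1/2}$ for $j=2,3$. Next, using
$\chi_2=q_3\chi_2+\ph\otimes\chi_3$ and $p_3Z_{13}p_3=0$,
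\[
\la MZ_{13}\ra=\la\wt g\otimes q_3\chi_2,Z_{13}q_2\psi\ra
+\la q_1g\otimes\ph\otimes\chi_3,\,q_2Z_{13}q_3\psi\ra .
\]
The first term is at most $CY(\|g\|_v+m\|g\|)E^{1/2}$. To the second we apply Lemma
\ref{lm:orth} with $j=3$, the roles of $x_2$ and $x_3$ exchanged, and
\[
G=\omega_{13}(q_1g\otimes\ph),\qquad u=\omega_{13}^{-1}Z_{13}q_3\psi .
\]
This gives the bound $CYm\|g\|(E+\lambda)^{1/2}$. Finally,
\[
\la MZ_{12}\ra=\big\la\wt g,Z_{12}(\|\chi_2\|^2\ph^{\otimes2}+\alpha)\big\ra
+\la\wt g\otimes\chi_2,Z_{12}(p_1q_2+q_1p_2)\psi\ra .
\]
Since $0\le1-\|\chi_2\|^2\le2E$, this differs from
$\la\wt g,Z_{12}(\ph^{\otimes2}+\alpha)\ra$ by at most
$CmE^{1/2}\|\omega_{12}\wt g\|$. We have $\|\omega_{12}(\wt g-g)\|\le4m\|g\|$. Hence
$\|\omega_{12}\wt g\|\le\|v_{12}g\|+Cm\|g\|$, and replacing $\wt g$ by $g$ and
$Z_{12}$ by $V_{12}$ costs $Cm\|g\|(m+Y)$. Collecting the terms gives
\eqref{eq:alpha}.
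\end{proof}

\section{Time evolution of rough states}\label{sec:rough}

In this section $V$ satisfies \eqref{eq:ass1}, and $I=[t_0,t_1]$ is a bounded
interval with $|I|\,\|\Vb\|_\infty\le\eta$. The symbol $\|\cdot\|_{L^r}$ denotes the
$L^r(I)$ norm in time, combined with the $L^2$ norm in space for vector valued
functions. All constants are universal and independent of $\eta$.

We need two smoothing estimates. The first concerns free particles.

\begin{lemma}\label{lm:free}
Let $H'$ be a self-adjoint operator acting on variables other than $x_1,x_2,x_3$,
and suppose that
\[
i\partial_tu=(-\Delta_1-\Delta_2-\Delta_3+H')u
+\Sigma_0+v_{12}\Sigma_1+v_{13}\Sigma_2\qquad\text{on }I .
\]
Then, with a universal constant $c$,
\[
\|u\|_{L^\infty}+\eta^{-1/2}\big\|\,\|v_{12}u\|+\|u\|_v\big\|_{L^2}
\le c\Big(\|u(t_0)\|+\|\Sigma_0\|_{L^1}
+\eta^{1/2}\|\Sigma_1\|_{L^2}+\eta^{1/2}\|\Sigma_2\|_{L^2}\Big).
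\]
The same holds backward in time. It also holds with fewer free particles, if the
terms involving the missing ones are omitted.
\end{lemma}

The second concerns two free particles next to an interacting Bose gas. For
$n\le N$ let $H^{(n)}=\sum_{j\le n}-\Delta_j+\lambda\sum_{i<j\le n}V_{ij}$. Let
$\cH_n=-\Delta_1-\Delta_2+H^{(n)}$, where now $H^{(n)}$ acts on
$x_3,\dots,x_{n+2}$. Let $P$ be the projection onto functions symmetric in these
$n$ variables, and put
\[
(\cR_n\Sigma)(t)=\int_{t_0}^t\rd\tau\;e^{-i(t-\tau)\cH_n}\Sigma(\tau).
\]

\begin{proposition}\label{prop:smooth}
If $\eta$ is below a universal constant, then for all $n\le N$
\begin{align}
\|v_{12}e^{-itH^{(n)}}u\|_{L^2}&\le2c\,\eta^{1/2}\|u\|
&&\text{for }u\in L^2_s(\bR^{3n}),\ n\ge2,\label{eq:sm1}\\
\|v_{12}\cR_nPv_{13}\Sigma\|_{L^2}&\le2c\,\eta\,\|\Sigma\|_{L^2}
&&\text{for }\Sigma\in L^2(I\times\bR^{3(n+2)}),\ n\ge1.\label{eq:sm2}
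\end{align}
\end{proposition}

We first deduce the theorem, and then prove the two estimates.

\subsection{Proof of Theorem \ref{thm:rough}}

Put $\overline X=\sup_IX+\lambda$. Recall that $\|m\|_{L^2}\le C\eta^{1/2}$ and
$\|\alpha\|\le\overline X$.

\medskip
\noindent{\it Step 1. Bound on $Y$.}
Let $u=q_1q_2\psi$. Since $i\partial_tq=[h,q]$, we have
$i\partial_tu=\cH_{N-2}u+\Sigma$ with
\[
\Sigma=[U_1+U_2,q_1q_2]\psi+\lambda q_1q_2V_{12}\psi
+\lambda(N-2)P\big(q_1V_{13}q_2\psi+q_2V_{23}q_1\psi\big).
\]
The commutator term has norm at most $Cm^2E^{1/2}\le CmY$. In the other terms,
write the projections to the left of $V$ as $q=1-p$. By \eqref{eq:Y} we have
$\|v_{13}q_2\psi\|\le CY$ and $\|v_{12}\psi\|\le m+CY$. Together with
$\|p_1v_{1j}\|\le m$, this gives
\[
\Sigma=\Sigma_0+v_{12}\Sigma_1+P(v_{13}\Sigma_2+v_{23}\Sigma_3),
\]
where $\|\Sigma_0\|\le Cm(Y+\lambda m)$ and $\|\Sigma_j\|\le C(Y+\lambda m)$ for
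$j=1,2,3$. We apply Lemma \ref{lm:free} to the initial value and to
$\Sigma_0,\Sigma_1$, and \eqref{eq:sm2} to $\Sigma_2,\Sigma_3$. The result is
\[
\|Y\|_{L^2}\le\|v_{12}u\|_{L^2}+C\eta^{1/2}\overline X^{1/2}
\le C\eta^{1/2}\overline X^{1/2}+C\eta\|Y\|_{L^2}.
\]
The left side is finite because $v$ is bounded. For small $\eta$ we conclude that
\begin{equation}\label{eq:Ybd}
\|Y\|_{L^2}\le C\eta^{1/2}\overline X^{1/2}.
\end{equation}

\noindent{\it Step 2. Bound on $\alpha$.}
Let $\Theta\in L^2(I;L^2_s(\bR^6))$ have norm one, and solve
$i\partial_tg=-(\Delta_1+\Delta_2)g+v_{12}\Theta$ with $g(t_1)=0$. Put
$\ell=\|v_{12}g\|+\|g\|_v+m\|g\|$. Lemma \ref{lm:free} gives
$\|g\|_{L^\infty}\le C\eta^{1/2}$ and $\|\ell\|_{L^2}\le C\eta$. We have
\[
i\partial_t\la g,\alpha\ra=-\la\Theta,v_{12}\alpha\ra+\la g,(U_1+U_2)\alpha+S\ra .
\]
By \eqref{eq:alpha}, the last term is bounded by
$C\ell\,(Y\overline X^{1/2}+m\overline X)$. We integrate over $I$, use
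\eqref{eq:Ybd}, and take the supremum over $\Theta$. Since $v_{12}\alpha$ is
symmetric, this yields
\begin{equation}\label{eq:abd}
\|v_{12}\alpha\|_{L^2}\le C\eta^{1/2}\overline X .
\end{equation}

\noindent{\it Step 3. Conclusion.}
Put $\zeta=\|v_{12}\alpha\|+m\overline X+Y\overline X^{1/2}$. By \eqref{eq:Ybd} and
\eqref{eq:abd}, $\|\zeta\|_{L^2}\le C\eta^{1/2}\overline X$. Let $f$ be a normalized
solution of $i\partial_tf=-\Delta f$. Then \eqref{eq:E} and \eqref{eq:b} give
\[
|\partial_tE|\le Cm\zeta,\qquad
|\partial_t\la f,b\ra|=|\la f,Ub+F\ra|\le C(\|f\|_v+m)\zeta .
\]
By Lemma \ref{lm:free}, both right sides have integral at most $C\eta\overline X$
over $I$. Taking the supremum over $f$, we find
$\overline X\le X(t_0)+\lambda+C\eta\overline X$. We now fix $\eta$ so small that
$C\eta\le1/2$. Then $\overline X\le2(X(t_0)+\lambda)$, and iteration gives
\[
X(t)+\lambda\le2^{1+t\|\Vb\|_\infty/\eta}\,(X(0)+\lambda).
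\]
Lemma \ref{lm:k} turns this into \eqref{eq:main1}. \qed

\subsection{The free dynamics}

\begin{proof}[Proof of Lemma \ref{lm:free}]
The group $e^{itH'}$ commutes with all operators involved and preserves all the
norms. We may thus take $H'=0$ and regard $u$ as a Hilbert space valued function on
$\bR^9$. Let $\xi$ run over the three coordinates $x_1$, $x_1-x_2$, $x_1-x_3$.
Denote by $L^r_\xi L^2$ the mixed space in which the $L^2$ norm is taken over the
affine subspace $\{\xi=\text{const}\}$. For any two such coordinates,
\begin{equation}\label{eq:disp}
\|e^{it\Delta}\|_{L^1_{\xi'}L^2\to L^\infty_\xi L^2}\le C|t|^{-3/2}.
\end{equation}
Indeed, the kernel of $e^{it\Delta}$ is a constant times
$|t|^{-9/2}e^{-ix\cdot y/2t}$, up to phases depending only on $x$ or only on $y$.
The coefficient vectors of $\xi$ and $\xi'$ are not orthogonal. Hence $x\cdot y$ is
a nondegenerate pairing between the six-dimensional spaces $\{\xi=0\}$ and
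$\{\xi'=0\}$. Plancherel's theorem on translates of these spaces produces a factor
$C|t|^3$, which proves \eqref{eq:disp}.

We use the following case of \cite[Theorem 10.1]{KT}. Let $H$ be a Hilbert space
and $(B_0,B_1)$ a Banach couple. Suppose that ${\cal U}(t):H\to B_0^*$ is uniformly
bounded and that
$\|{\cal U}(t){\cal U}(\tau)^*\|_{B_1\to B_1^*}\le C|t-\tau|^{-3/2}$. Put
$B=(B_0,B_1)_{2/3,2}$. Then ${\cal U}$ is bounded from $H$ to $L^2_tB^*$, and
$\Sigma\mapsto\int_{\tau<t}\rd\tau\,{\cal U}(t){\cal U}(\tau)^*\Sigma(\tau)$ is bounded
from $L^2_tB$ to $L^2_tB^*$.

Take $H=L^2$, $B_0=\bigoplus_\xi L^2$, $B_1=\bigoplus_\xi L^1_\xi L^2$ and
${\cal U}(t)u=(e^{it\Delta}u)_\xi$. Then $B=\bigoplus_\xi L^{6/5,2}_\xi L^2$. By
duality and Minkowski's inequality, data in $L^2$ and sources in $L^1_tL^2$ or
$L^2_tL^{6/5,2}_{\xi'}L^2$ produce solutions bounded in $L^\infty_tL^2$ and in each
$L^2_tL^{6,2}_\xi L^2$.

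Finally, $v\le|\Vs|^{1/2}+\|\Vb\|_\infty^{1/2}$. By H\"older's inequality in Lorentz
spaces, multiplication by any translate of $|\Vs|^{1/2}(\xi)$ maps
$L^{6,2}_\xi L^2\to L^2$ and $L^2\to L^{6/5,2}_\xi L^2$ with norm $C\eta^{1/2}$.
Multiplication by $\|\Vb\|_\infty^{1/2}$ maps $L^\infty(I)\to L^2(I)$ and
$L^2(I)\to L^1(I)$ with norm at most $\eta^{1/2}$. The lemma follows.
\end{proof}

\subsection{The interacting dynamics}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\kappa_n$ be the best constant in $\|v_{12}e^{-itH^{(n)}}u\|_{L^2}\le\kappa_n\|u\|$
for symmetric $u$. Let $\beta_n$ be the norm of $v_{12}\cR_nPv_{13}$, with
$\beta_0=0$. These numbers are finite because $v$ and $I$ are bounded. Taking the
adjoint, reflecting time and conjugating, we see that $\beta_n$ is also the norm of
$v_{13}\cR_nPv_{12}$. Lemma \ref{lm:free} gives $\beta_1\le c\eta$.

\medskip
\noindent{\it Step 1. Detaching two particles.}
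Let $u_t=e^{-itH^{(n)}}u$. By symmetry,
\[
i\partial_tu_t=\cH_{n-2}u_t+\lambda V_{12}u_t+\lambda(n-2)P(V_{13}+V_{23})u_t .
\]
We have $\lambda(n-2)\le1$, and $\|v_{ij}u_t\|$ does not depend on the pair $(i,j)$.
Duhamel's formula and Lemma \ref{lm:free} give
\begin{equation}\label{eq:rec1}
\kappa_n\le c\eta^{1/2}+(c\eta+2\beta_{n-2})\kappa_n .
\end{equation}

\noindent{\it Step 2. Detaching one particle.}
Let $n\ge2$ and $u=\cR_nv_{12}\Sigma$ with $\Sigma=P\Sigma$. Then $u=Pu$. Write
$\cH_n=\wt\cH+\lambda\sum_{j\ge4}V_{3j}$. If $P'$ symmetrizes $x_4,\dots,x_{n+2}$, then
\[
i\partial_tu=\wt\cH u+iv_{12}\Sigma+\lambda(n-1)P'V_{34}u,\qquad u(t_0)=0 .
\]
The operator $\wt\cH+\Delta_2$ is a copy of $\cH_{n-1}$ whose free particles are $3$
and $1$. The evolution of particle $2$ commutes with $v_{13}$, $P'$ and $V_{34}$.
Lemma \ref{lm:free} and the definition of $\beta_{n-1}$ therefore give
\[
\|v_{13}u\|_{L^2}\le c\eta\|\Sigma\|_{L^2}+\beta_{n-1}\|v_{34}u\|_{L^2}.
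\]
The pairs $(1,2)$ and $(3,4)$ evolve independently under $\cH_n$. Hence, for a test
function $\Theta$,
\[
\int_I\rd t\,\la\Theta,v_{34}u\ra=\iint_{t_0<\tau<t<t_1}\rd\tau\,\rd t\;
\big\la v_{12}e^{-i(t-\tau)(\Delta_1+\Delta_2)}\Theta(t),\,
v_{34}e^{-i(t-\tau)H^{(n)}}\Sigma(\tau)\big\ra .
\]
Apply the Cauchy--Schwarz inequality in $(\tau,t)$. Integrate the first factor in
$\tau$ using Lemma \ref{lm:free}, and the second in $t$ using the definition of
$\kappa_n$. We obtain $\|v_{34}u\|_{L^2}\le c\eta^{1/2}\kappa_n\|\Sigma\|_{L^2}$, and so
\begin{equation}\label{eq:rec2}
\beta_n\le c\eta+c\eta^{1/2}\kappa_n\beta_{n-1}.
\end{equation}

\noindent{\it Step 3. Induction.}
Assume $10c\eta\le1$ and $4c^2\eta\le1$, and suppose that $\beta_j\le2c\eta$ for all
$j<n$. Then \eqref{eq:rec1} gives $\kappa_n\le2c\eta^{1/2}$, and \eqref{eq:rec2} gives
$\beta_n\le c\eta+4c^3\eta^2\le2c\eta$.
\end{proof}

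\subsection{Discussion}

Smoothing and Strichartz estimates for weakly coupled $N$-body operators go back to
Iorio and O'Carroll \cite{IO}; see also Hong \cite{Ho}. The treatment of disjoint
pairs in Step 2 above is the argument of \cite{IO}. Estimates in mixed coordinates,
like Lemma \ref{lm:free}, appear in \cite{Ho,CGMZ}. The perturbation arguments of
\cite{IO,Ho} sum over all pairs of particles, so for \eqref{eq:ham} they would need
a potential that shrinks with $N$. In Proposition \ref{prop:smooth} we detach at
most two particles at a time. The interaction of a detached particle with the rest
is an average, which by Bose symmetry costs no more than a single pair. This is
why $\eta$ does not depend on $N$.

\section{Time evolution of factorized states with strong singularities}
\label{sec:sing}

In this section $V=W+R$, $0\le t\le T$, and constants depend on the quantities
listed in Theorem \ref{thm:sing}. In particular $m\le C$. Let $\delta$ be defined by
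\eqref{eq:delta} with $\lambda^{-1}$ in place of $N$. The first reduction of Section
\ref{sec:rep} gives $\delta=(1-1/N)\delta_N$. The supremum may be restricted to
$0\le u\le1$, so the value for a truncation of $W$ increases to $\delta$ as the
truncation is removed.

For bounded $W$ the supremum is attained at a unique even function $w$, with
$0\le w\le1$ and $2\lambda^{-1}(1-\Delta)w=W(1-w)$. We put
\[
u=w/\lambda,\qquad A=Ww,\qquad B=W(1-w)=2(1-\Delta)u .
\]
Then $W=A+B$ with $A,B\ge0$. Testing the equation with $w$ gives
\begin{equation}\label{eq:AB}
\int A=\delta,\qquad 2\lambda\|u\|_{H^1}^2\le\delta,\qquad
\lambda\|B\|_{H^{-1}}^2\le2\delta,\qquad \lambda^2\int Wu^2\le\delta .
\end{equation}
We measure the energy of the fluctuations by
\[
\cE=\|(1-\Delta_1)^{1/2}q_1\psi\|^2+\|W_{12}^{1/2}q_1q_2\psi\|^2 .
\]
The assumption on $R$ and the Sobolev inequality $\|\rho\|_3\le C\cE$ imply
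\begin{equation}\label{eq:Ynu}
Y\le C\cE^{1/2},\qquad \nu(f)\le C(\|f\|+\|f\|_3)\,\cE^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sing}, part i)]
The many-body energy per particle and the Hartree energy are conserved, and they
agree at $t=0$. By \eqref{eq:HZ} this means that
\begin{equation}\label{eq:energy}
\tr\,h(\gamma^{(1)}-p)+\tfrac12\la Z_{12}\ra=0 .
\end{equation}
Since $\|h\ph\|\le C$, the first term equals
\[
\la q_1h_1q_1\ra-E\la\ph,h\ph\ra+2\,{\rm Re}\la h\ph,b\ra
=\|\nabla_1q_1\psi\|^2+O(X).
\]
Decomposing $\psi$ with $p_1,p_2$ and using \eqref{eq:HZ}--\eqref{eq:Y}, we find
\[
\la Z_{12}\ra=\la q_1q_2V_{12}q_1q_2\ra+2\,{\rm Re}\la\ph^{\otimes2},V_{12}\alpha\ra
+O(YE^{1/2}).
\]
Also $|\la q_1q_2R_{12}q_1q_2\ra|\le\|\nabla_1q_1\psi\|^2+DE$. Thus
\eqref{eq:energy}, \eqref{eq:Ynu} and Lemma \ref{lm:pair} below give
$\frac12\cE\le CX+C\cE^{1/2}(E+\lambda+\delta)^{1/2}$. Therefore
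\begin{equation}\label{eq:Ebd}
\cE\le C(X+\lambda+\delta).
\end{equation}

Let $f\perp\ph$ be a normalized solution of $i\partial_tf=hf$. Inserting
\eqref{eq:Ynu}, \eqref{eq:Ebd} and Lemma \ref{lm:pair} into \eqref{eq:E} and
\eqref{eq:b}, we obtain
\[
|\partial_tE|+|\partial_t\la f,b\ra|\le C(1+\|f\|_3)(X+\lambda+\delta).
\]
Since $U$ is bounded, Strichartz' estimate gives $\|f\|_{L^4([0,T];L^3)}\le C$. As
$X(0)=0$ and $b\perp\ph$, it follows that
\[
X(t)^{4/3}\le C\int_0^t\rd\tau\,(X(\tau)+\lambda+\delta)^{4/3}.
\]
Gronwall's lemma gives $X\le C(\lambda+\delta)$, and Lemma \ref{lm:k} gives
\eqref{eq:main2}.
\end{proof}

\begin{lemma}\label{lm:pair}
For $f\in L^2\cap L^3$,
\begin{align*}
|\la f\otimes\ph,R_{12}\alpha\ra|&\le C\|f\|\,\cE^{1/2}(E+\lambda)^{1/2},\\
|\la f\otimes\ph,W_{12}\alpha\ra|&\le C(\|f\|+\|f\|_3)\,\cE^{1/2}(E+\delta)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Since $\alpha$ is symmetric, we may replace $f\otimes\ph$ by $\ph\otimes f$. Let
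$\Lambda=(1-\Delta_1)^{1/2}$. Lemma \ref{lm:orth}, applied to $\Lambda^{-1}G$ and
$\Lambda q_1\psi$, gives
\begin{equation}\label{eq:H-1}
|\la G,\alpha\ra|\le\cE^{1/2}
\big(\lambda\|\Lambda^{-1}G\|^2+E\|\Lambda^{-1}G\|_\op^2\big)^{1/2}.
\end{equation}
Multiplication by $R$ is bounded from $H^1$ to $H^{-1}$. For
$G=R_{12}(\ph\otimes f)$ we thus have $\|\Lambda^{-1}G\|\le C\|f\|$, which proves the
first bound.

Next take $G=B_{12}(\ph\otimes f)$. Multiplication by $\ph\in H^2$ is bounded on $H^1$,
and hence on $H^{-1}$. By \eqref{eq:AB},
\[
\lambda\|\Lambda^{-1}G\|^2\le C\lambda\|B\|_{H^{-1}}^2\|f\|^2\le C\delta\|f\|^2 .
\]
Since $L^{6/5}\subset H^{-1}$ and
$\|\ph\,(B*(fg))\|_{6/5}\le\|\ph\|_\infty\|W\|_1\|f\|_3\|g\|$, we also have
$\|\Lambda^{-1}G\|_\op\le C\|f\|_3$. So \eqref{eq:H-1} bounds the contribution of $B$.
Finally, as $0\le A\le W$,
\[
|\la\ph\otimes f,A_{12}\alpha\ra|
\le\|A_{12}^{1/2}(\ph\otimes f)\|\,\|W_{12}^{1/2}\alpha\|
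\le\delta^{1/2}\|\ph\|_\infty\|f\|\,\cE^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}, part ii)]
By Lemma \ref{lm:delta} below, $1/N=o(\delta_N)$. Suppose that
$\sup_{[0,T]}d^{(1)}_N=o(\delta_N)$ along a subsequence. For each $N$ we make the
reductions of Section \ref{sec:rep}, truncating at heights so large that this
relation persists and $\delta/\delta_N\to1$. By \eqref{eq:Ebd} and Lemma
\ref{lm:orth} we then have, uniformly on $[0,T]$,
\begin{equation}\label{eq:small}
X+\lambda+\|\alpha\|=o(\delta),\qquad \cE+Y^2=O(\delta).
\end{equation}
The Green function of $1-\Delta$ belongs to $L^1\cap L^2$, and its gradient belongs to
$L^{6/5}$. Since $0\le B\le W$, it follows that
\begin{equation}\label{eq:ubd}
\|u\|_1+\|u\|+\|\nabla u\|_{6/5}\le C .
\end{equation}

\noindent{\it Step 1. Choice of a test function.}
If $W$ is bounded outside every neighborhood of the origin, then
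$\int_{|x|>r}A\le C_r\lambda\|u\|_1=o(\delta)$ for all $r>0$. The probability measures
$A/\delta$ then converge weakly to the Dirac mass $\sigma$ at the origin. If $W$ has
compact support, a subsequence converges weakly to some probability measure
$\sigma$. Let $f_0\in H^2$ be the component of $(\sigma*|\ph_0|^2)\ph_0$ orthogonal to
$\ph_0$.

We claim that $f_0\neq0$. Otherwise $(\sigma*|\ph_0|^2)\ph_0$ is a multiple of $\ph_0$.
In the first case the continuous function $|\ph_0|^2$ then takes at most two values,
so it is constant. In the second case $\sigma*|\ph_0|^2$ is constant almost
everywhere. Both are impossible, since these functions have integral one.

Let $f$ solve $i\partial_tf=hf$ with initial value $f_0$. Then $f\perp\ph$ and
$\|f\|_{H^2}\le C$. In particular $\nu(f)\le CE^{1/2}$. Integrating \eqref{eq:b} and
using \eqref{eq:small} and the first bound of Lemma \ref{lm:pair}, we find for
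$0\le\tau\le T$
\begin{equation}\label{eq:low1}
\int_0^\tau\rd t\,\la f\otimes\ph,W_{12}\alpha\ra=o(\delta).
\end{equation}

\noindent{\it Step 2. The short scale structure of $\alpha$.}
Put $\Phi=\frac12(f\otimes\ph+\ph\otimes f)$ and $g=u(x_1-x_2)\Phi$. By \eqref{eq:AB} and
\eqref{eq:ubd},
\[
\|g\|+\|g\|_v\le C,\qquad \lambda\|v_{12}g\|\le C\delta^{1/2},\qquad
\lambda\big\||R_{12}|^{1/2}g\big\|\le C(\lambda\delta)^{1/2}=o(\delta).
\]
Together with \eqref{eq:small}, this shows that the right side of \eqref{eq:alpha} is
$o(\delta)$, and so is $\lambda\la g,R_{12}(\ph^{\otimes2}+\alpha)\ra$. Moreover,
\[
(h_1+h_2-i\partial_t)g=-2(\Delta u)\Phi-2\nabla u\cdot(\nabla_1-\nabla_2)\Phi ,
\]
where $u$ and its derivatives are evaluated at $x_1-x_2$. Up to exchanging $x_1$ and
$x_2$, the last term is a linear combination of the kernels
$G=\nabla u(x_1-x_2)\cdot\nabla f'(x_1)f''(x_2)$ with $f',f''\in\{f,\ph\}$. By
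\eqref{eq:AB}, \eqref{eq:ubd} and Young's inequality,
\[
\lambda\|G\|^2\le C\delta,\qquad
\|G\|_\op\le\|\nabla f'\|_6\|\nabla u\|_{6/5}\|f''\|_\infty\le C .
\]
Lemma \ref{lm:orth} gives $|\la G,\alpha\ra|\le CE^{1/2}(\delta+E)^{1/2}=o(\delta)$. We now
use $\lambda Wu=A$ and $-2\Delta u+\lambda Wu=W-2u$. Since $\la g,\alpha\ra=o(\delta)$, the
equation for $\alpha$ becomes
\begin{equation}\label{eq:low2}
i\partial_t\la g,\alpha\ra=\la f\otimes\ph,W_{12}\alpha\ra
+\la f,(A*|\ph|^2)\ph\ra+o(\delta).
\end{equation}

\noindent{\it Step 3. Conclusion.}
Integrating \eqref{eq:low2} and using \eqref{eq:low1}, we obtain
\[
\int_0^\tau\rd t\;\delta^{-1}\la f_t,(A*|\ph_t|^2)\ph_t\ra\longrightarrow0 .
\]
At $t=0$ the integrand tends to $\|f_0\|^2$, by dominated convergence. It is Lipschitz
in $t$, uniformly in $N$, because $f_t$ and $\ph_t$ are bounded in $L^\infty$ and their
time derivatives are bounded in $L^2$. Hence $\tau\|f_0\|^2\le C\tau^2$ for all
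$\tau\in[0,T]$. This contradicts $f_0\ne0$.
\end{proof}

\begin{lemma}\label{lm:delta}
For $0\le W\in L^1(\bR^3)$ we have $\delta_N\to0$, and $N\delta_N$ increases to
$\frac12\|W\|_{H^{-1}}^2\in[0,\infty]$. If $W=|x|^{-s}\,1(|x|\le1)$, then $W\in H^{-1}$
for $s<5/2$. For this $W$ and $5/2\le s<3$,
\[
\delta_N\asymp\frac1N\int_\ell^1r^{4-2s}\,\rd r,\qquad\text{where }\ \ell=N^{-1/(s-2)}.
\]
\end{lemma}

\begin{proof}
Since $2u-u^2\le\min(1,2u)$, we have for every $n$
\[
\delta_N\le\|W\,1(W>n)\|_1+\frac1{2N}\|W\,1(W\le n)\|^2 .
\]
Hence $\delta_N\to0$. Replacing $u$ by $u/N$ in \eqref{eq:delta} gives
\[
N\delta_N=\sup_u\Big\{\int W\Big(2u-\frac{u^2}N\Big)-2\|u\|_{H^1}^2\Big\},
\]
which increases to $\frac12\|W\|_{H^{-1}}^2$.

Now let $W=|x|^{-s}\,1(|x|\le1)$. If $s<5/2$, then $W\in L^{6/5}\subset H^{-1}$. Otherwise
put $I_N=N^{-1}\int_\ell^1r^{4-2s}\,\rd r$. The region $|x|\le\ell$ contributes at most
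$C\ell^{3-s}\le CI_N$ to the integral in \eqref{eq:delta}. By Hardy's inequality, the
remaining region contributes at most $C(NI_N)^{1/2}\|\nabla u\|$. Thus
$\delta_N\le CI_N$. For the converse take
\[
u=\theta\big(\min\{1,(\ell/|x|)^{s-2}\}-\ell^{s-2}\big)_+,\qquad 0<\theta<1 .
\]
For large $N$ we have $\int W(2u-u^2)\ge\int Wu\ge C^{-1}\theta I_N$ and
$N\|u\|_{H^1}^2\le C\theta^2I_N$. Choosing $\theta$ small completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLL} L.~Chen, J.~O.~Lee and J.~Lee, Rate of convergence toward Hartree
dynamics with singular interaction potential. {\it J. Math. Phys.} {\bf 59} (2018),
031901.

\bibitem{CLS} L.~Chen, J.~O.~Lee and B.~Schlein, Rate of convergence towards Hartree
dynamics. {\it J. Stat. Phys.} {\bf 144} (2011), 872--903.

\bibitem{CGMZ} J.~Chong, M.~Grillakis, M.~Machedon and Z.~Zhao, Global estimates for
the Hartree--Fock--Bogoliubov equations. arXiv:2008.01753.

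\bibitem{DL} C.~Dietze and J.~Lee, Uniform in time convergence to Bose--Einstein
condensation for a weakly interacting Bose gas with an external potential.
arXiv:2206.15279.

\bibitem{ES} L.~Erd\H os and B.~Schlein, Quantum dynamics with mean field
interactions: a new approach. {\it J. Stat. Phys.} {\bf 134} (2009), 859--870.

\bibitem{ESY} L.~Erd\H os, B.~Schlein and H.-T.~Yau, Derivation of the
Gross--Pitaevskii equation for the dynamics of Bose--Einstein condensate.
{\it Ann. of Math.} {\bf 172} (2010), 291--370.

\bibitem{EY} L.~Erd\H os and H.-T.~Yau, Derivation of the nonlinear Schr\"odinger
equation from a many body Coulomb system. {\it Adv. Theor. Math. Phys.} {\bf 5}
(2001), 1169--1205.

\bibitem{FKS} J.~Fr\"ohlich, A.~Knowles and S.~Schwarz, On the mean-field limit of
bosons with Coulomb two-body interaction. {\it Comm. Math. Phys.} {\bf 288} (2009),
1023--1059.

\bibitem{Ho} Y.~Hong, Strichartz estimates for $N$-body Schr\"odinger operators with
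small potential interactions. {\it Discrete Contin. Dyn. Syst.} {\bf 37} (2017),
5355--5365.

\bibitem{IO} R.~J.~Iorio and M.~O'Carroll, Asymptotic completeness for
multi-particle Schroedinger Hamiltonians with weak potentials. {\it Comm. Math.
Phys.} {\bf 27} (1972), 137--145.

\bibitem{KT} M.~Keel and T.~Tao, Endpoint Strichartz estimates. {\it Amer. J. Math.}
{\bf 120} (1998), 955--980.

\bibitem{KP} A.~Knowles and P.~Pickl, Mean-field dynamics: singular potentials and
rate of convergence. {\it Comm. Math. Phys.} {\bf 298} (2010), 101--138.

\bibitem{Lee} J.~Lee, On the time dependence of the rate of convergence towards
Hartree dynamics for interacting bosons. {\it J. Stat. Phys.} {\bf 176} (2019),
358--381.

\bibitem{MPP} D.~Mitrouskas, S.~Petrat and P.~Pickl, Bogoliubov corrections and trace
norm convergence for the Hartree dynamics. {\it Rev. Math. Phys.} {\bf 31} (2019),
1950024.

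\bibitem{PPS} T.~Paul, M.~Pulvirenti and S.~Simonella, On the size of chaos in the
mean field dynamics. {\it Arch. Ration. Mech. Anal.} {\bf 231} (2019), 285--317.

\bibitem{P} P.~Pickl, A simple derivation of mean field limits for quantum systems.
{\it Lett. Math. Phys.} {\bf 97} (2011), 151--164.

\bibitem{RS} I.~Rodnianski and B.~Schlein, Quantum fluctuations and rate of
convergence towards mean field dynamics. {\it Comm. Math. Phys.} {\bf 291} (2009),
31--61.

\bibitem{Si} B.~Simon, A canonical decomposition for quadratic forms with
applications to monotone convergence theorems. {\it J. Funct. Anal.} {\bf 28} (1978),
377--385.

\bibitem{Sp} H.~Spohn, Kinetic equations from Hamiltonian dynamics: Markovian limits.
{\it Rev. Mod. Phys.} {\bf 52} (1980), 569--615.

\end{thebibliography}

\end{document}
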